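\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Oversized components with many moduli]{Oversized components of the Hilbert scheme of curves\\ with many moduli in a fixed projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14H51, 14C05}
\keywords{Hilbert scheme, Brill-Noether theory, gonality, moduli of curves}

\begin{abstract}
We study components of the Hilbert scheme of smooth curves in $\PP^r$ whose dimension exceeds the expected one. For every fixed $r\geq 6$ and all large $g$, we show that there is such a component whose image in $\cM_g$ has codimension less than $\beta_r g$, with an explicit $\beta_r<1$. For instance, $\beta_8=7/8$. Hence Harris' conjecture on Brill-Noether theory in low codimension fails for every threshold $g-o(g)$, even in a fixed projective space. The condition $r\geq 6$ and the constant $\beta_r$ are optimal for families of general $k$-gonal curves with $k\geq4$. We also show that for $k\geq 4$, $r\geq 2k-2$ and large $g$, the $k$-gonal locus is dominated by a generically non-reduced component.
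\end{abstract}

\maketitle

\section{Introduction}

Let $\cH_{d,g,r}$ be the Hilbert scheme of smooth irreducible nondegenerate complex curves of degree $d$ and genus $g$ in $\PP^r$, where $r\geq 3$, and let $\mu:\cH_{d,g,r}\to\cM_g$ be the moduli map. Every component of $\cH_{d,g,r}$ has dimension at least
$$\chi(d,g,r):=(r+1)d-(r-3)(g-1).$$
We call an irreducible subvariety of $\cH_{d,g,r}$ \emph{oversized} if its dimension is larger than $\chi(d,g,r)$. By the Brill-Noether theorem, a component dominating $\cM_g$ is not oversized. Harris conjectured that the same holds for every component whose image in $\cM_g$ has low codimension \cite{Har,EH}. The thresholds proposed for the codimension have the form $g-\mathrm{constant}$. They are suggested by the trigonal locus, which has codimension $g-4$.

Let $\cM^1_{g,k}$ be the locus of curves of gonality at most $k$. For $g\geq 2k-1$ it is irreducible of dimension $2g+2k-5$, so its codimension is $g-2k+2$. By a \emph{$k$-gonal family} we mean an irreducible subvariety $Z\subset\cH_{d,g,r}$ such that $\mu(Z)$ is a dense subset of $\cM^1_{g,k}$. Components of this kind were studied by Mezzetti and Sacchiero \cite{MS}. Pflueger \cite[Appendix A.1]{Pf} used $k$-gonal curves to produce families of linear series of unexpectedly large dimension; see also the survey \cite{Vo}. Recently Keem \cite{Ke} found oversized components of $\cH_{g+r-3,g,r}$ dominating gonality loci, so the proposed thresholds cannot hold for all $r$ at once.

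Keem's curves have index of speciality three, which forces $r$ to grow linearly with $g$ (see Remark \ref{rmk}). This leaves the question of what happens in a given projective space: for fixed $r$, does the conjecture hold with a threshold $g-o(g)$? We answer this in the negative for every $r\geq 6$. Put
$$\kappa_r:=\frac{r-5}{r^2-r-8}.$$
Theorem \ref{main} shows the following:

\smallskip
{\it Let $k\geq 4$ and $g\geq 2k-1$. There is an oversized $k$-gonal family in $\cH_{d,g,r}$ for some $d$ if
$$r\geq 6\quad\mbox{and}\quad k\leq \kappa_r(g-2)+3.$$
Conversely, if there is such a family, then
$$r\geq 6,\qquad k<\kappa_r g+\frac r2+1\qquad\mbox{and}\qquad g\geq 4k-3.$$}

The families are easy to describe when $r=8$. A pencil of degree $k$ and a net of degree about $2g/3$ embed a general $k$-gonal curve in $\PP^1\times\PP^2$, which is embedded in $\PP^8$ by $\cO(2,1)$. For $k$ up to about $g/16$ these curves depend on more than $\chi(d,g,8)$ parameters. The proof for arbitrary $r$ is a comparison of dimensions of the kind made in \cite{Pf}. It rests on the dimension and embedding theorems of Hurwitz-Brill-Noether theory \cite{La,CJ,CJLLV}.

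A count of parameters does not identify the component containing a given family. In Theorem \ref{second} we identify it for curves embedded by $|K_C-nA-D|$, where $A$ is the pencil and $D$ is a general effective divisor of degree less than $n$. Here we compute a second order obstruction. For $n=2$ these curves are of the type considered in \cite{Ke}, while large $n$ allows $r$ to stay fixed. The two theorems have these consequences:
\begin{enumerate}
\item for $r\geq 6$ and $g\geq 2+1/\kappa_r$, some $\cH_{d,g,r}$ has an oversized component whose image has codimension less than $(1-2\kappa_r)g$ (see Corollary \ref{cor1}),
\item for $k\geq 4$ and $g\geq 2k-1$, the locus $\cM^1_{g,k}$ is the closure of the image of an oversized component of some $\cH_{d,g,r}$ if and only if $g\geq 4k-3$ (see Corollary \ref{cor2}),
\item for $k\geq 4$, $r\geq 2k-2$ and $g\geq r+k^2-k+2$, it is the closure of the image of a generically non-reduced component of some $\cH_{d,g,r}$ (see Corollary \ref{cor3}).
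\end{enumerate}
Thus the pathology discovered by Mumford \cite{Mu} occurs for general curves of any fixed gonality $k\geq4$ and large genus.

Our results are upper bounds for the threshold in Harris' conjecture. We prove that they are optimal only among $k$-gonal families, and we do not determine the threshold for arbitrary components.

\section{Preliminaries}

Here we collect the results on $k$-gonal curves and on deformations that are needed in the next section. We always assume $k\geq 4$ and $g\geq 2k-1$. The Hurwitz space of covers $f:C\to\PP^1$ of degree $k$ and genus $g$, taken modulo automorphisms of $\PP^1$, is irreducible of dimension $2g+2k-5$ and is generically finite over $\cM^1_{g,k}$. We write $A=f^*\cO(1)$ and use additive notation for line bundles on $C$.

A line bundle $L$ on $C$ has \emph{splitting type} $\vec e=(e_1,\dots,e_k)$ if $f_*L\simeq\bigoplus\cO(e_i)$. Set
\begin{gather*}
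h^0(\vec e\,)=\sum_i (e_i+1)_+,\qquad h^1(\vec e\,)=\sum_i(-e_i-1)_+,\\
u(\vec e\,)=\sum_{i,j}(e_i-e_j-1)_+,
\end{gather*}
where $x_+=\max\{x,0\}$. Then $h^i(C,L)=h^i(\vec e\,)$ and $\deg L=g-1+h^0(\vec e\,)-h^1(\vec e\,)$. Let $\Sigma_{\vec e}\subset\mathrm{Pic}(C)$ be the locally closed set of line bundles of splitting type $\vec e$.

\begin{Theorem}\label{hbn}
Let $f:C\to\PP^1$ be a general cover of degree $k$ and genus $g$.
\begin{enumerate}
\item {\rm (\cite[Theorem 1.2]{La}, see also \cite{CJ})} The set $\Sigma_{\vec e}$ is nonempty if and only if $u(\vec e\,)\leq g$. In that case it has pure dimension $g-u(\vec e\,)$.
\item {\rm (\cite{CJLLV})} If $u(\vec e\,)\leq g$, $h^0(\vec e\,)\geq 4$ and $\vec e$ has at least three nonnegative entries, then a general member of $\Sigma_{\vec e}$ is very ample.
\item {\rm (\cite{Ba})} We have $h^0(jA)=j+1$ whenever $0\leq j(k-1)\leq g$.
\end{enumerate}
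\end{Theorem}

Next let $C\subset\PP^r$ be a smooth linearly normal curve of genus $g\geq2$, and put $L=\cO_C(1)$ and $M=K_C-L$. The deformation space of the pair $(C,L)$ is a smooth germ of dimension $4g-3$. On it the cohomology of $L$ is computed by a matrix of size $h^1(L)\times h^0(L)$ vanishing at the origin, and the cohomology of $M$ is computed by the transpose. Let $W$ be the zero scheme of this matrix.

An infinitesimal deformation of $(C,L)$ lies in $W$ if and only if all sections of $L$ lift to it, or equivalently all sections of $M$ lift. Since an embedding is given by a basis of sections up to scalars, the germ of $\cH_{d,g,r}$ at $[C]$ is smooth over $W$ of relative dimension $(r+1)^2-1$.

\begin{Theorem}[{\cite[Chapter XXI]{ACG}}]\label{tangent}
The Zariski tangent space of $W$ at the origin has dimension
$$4g-3-h^0(L)h^0(M)+\dim\ker\mu_1,$$
where $\ker\mu_1\subset H^0(M)\otimes H^0(L)$ is the space of sections of $M\boxtimes L$ on $C\times C$ vanishing to order at least two along the diagonal.
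\end{Theorem}

We will bound the dimension of $W$ by the following standard observation.

\begin{Lemma}\label{cone}
Let $T'$ be a linear subspace of the tangent space of $W$ at the origin. If every tangent vector that extends to a $\CC[t]/(t^3)$-valued point of $W$ lies in $T'$, then $\dim W\leq\dim T'$.
\end{Lemma}

\begin{proof}
Write the completed local ring of $W$ as $\CC[[y_1,\dots,y_s]]/I$, where $I$ is contained in the square of the maximal ideal. A vector $y$ of the tangent cone annihilates the quadratic part of every element of $I$. Hence $ty$ is a $\CC[t]/(t^3)$-valued point of $W$. So the support of the tangent cone, which has dimension $\dim W$, lies in $T'$.
\end{proof}

\section{Families of $k$-gonal curves in $\PP^r$}

We first express the dimension of a $k$-gonal family in terms of splitting types and establish a second order obstruction. The two theorems and their corollaries follow these lemmas.

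\begin{Lemma}\label{three}
If $f:C\to\PP^1$ is general and $L$ is very ample, then the splitting type of $L$ has at least three nonnegative entries.
\end{Lemma}

\begin{proof}
Let $E\subset f_*L$ be the sum of the summands of nonnegative degree. Since $H^0(E)=H^0(L)$, the map $f^*E\to L$ is surjective, and the embedding given by $|L|$ factors through the resulting map $C\to\PP(E)$. This map is therefore an embedding, so $E$ has rank at least two.

Suppose that the rank is two. Then $C$ is a $k$-section of a Hirzebruch surface $S$. Let $F$ be the class of a fiber and define a rational class $\sigma$ by $K_S=-2\sigma-2F$, so that $\sigma^2=0$ and $\sigma\cdot F=1$. Write $C\equiv k\sigma+bF$. Adjunction gives $g=(k-1)(b-1)$, and only finitely many surfaces $S$ contain an irreducible curve of this class. As $-K_S\cdot C=2k+2b>0$, the bundle $\cO_C(C)$ is nonspecial, and
$$\dim|C|=g-1-K_S\cdot C=g+2k+1+\frac{2g}{k-1}.$$
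The group $\mathrm{Aut}(S)$ has dimension at least six and the stabilizer of $C$ is finite. Such curves therefore have at most $g+2k-5+2g/(k-1)$ moduli. For $k\geq 4$ this is less than $2g+2k-5$, contrary to the generality of $f$.
\end{proof}

For a splitting type $\vec e$ we put
\begin{equation}\label{excess}
x_r(\vec e\,):=(r+1)h^1(\vec e\,)-u(\vec e\,)-(g-2k+2).
\end{equation}
We say that $\vec e$ is \emph{admissible} if $u(\vec e\,)\leq g$, $h^0(\vec e\,)\geq r+1$ and $\vec e$ has at least three nonnegative entries.

\begin{Lemma}\label{count}
\begin{enumerate}
\item If $\vec e$ is admissible of degree $d$, then there is a $k$-gonal family in $\cH_{d,g,r}$ of dimension $\chi(d,g,r)+x_r(\vec e\,)$ whose members have hyperplane bundle of type $\vec e$.
\item If $Z\subset\cH_{d,g,r}$ is a $k$-gonal family, then $\dim Z\leq\chi(d,g,r)+x_r(\vec e\,)$ for some admissible $\vec e$.
\end{enumerate}
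\end{Lemma}

\begin{proof}
(1) Consider the triples consisting of a general cover $f$, a line bundle $L\in\Sigma_{\vec e}$, and $r+1$ independent sections of $L$ which embed $C$, taken up to a common scalar. Such triples exist by Theorem \ref{hbn}, since a general projection of a smooth curve to $\PP^r$ is an embedding. By the same theorem they form a variety of dimension
$$(2g+2k-5)+(g-u(\vec e\,))+(r+1)h^0(\vec e\,)-1 .$$
We have $h^0(\vec e\,)=d-g+1+h^1(\vec e\,)$ and $\chi(d,g,r)=(r+1)(d-g+1)+4g-4$, so this number equals $\chi(d,g,r)+x_r(\vec e\,)$. A general $k$-gonal curve has finitely many pencils of degree $k$, so the map from the variety of triples to $\cH_{d,g,r}$ has finite fibers. The image of a component dominating the Hurwitz space gives the required family.

(2) After a generically finite base change, the general member of $Z$ comes with a general cover $f$. Let $\vec e$ be the splitting type of its hyperplane bundle. It is admissible by Theorem \ref{hbn}(1) and Lemma \ref{three}, and a dense subset of $Z$ lies in the image of the variety of triples.
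\end{proof}

\begin{Lemma}\label{obstruction}
Let $f:C\to\PP^1$ be a cover and let $n\geq 2$. Let $D=p_1+\dots+p_\delta$, where $0\leq\delta\leq n-1$ and the points $f(p_i)$ are distinct, and put $M=nA+D$. Assume that
\begin{enumerate}
\item[$(i)$] $h^0((n+2)A+D)=n+3$,
\item[$(ii)$] some section $w$ of $K_C-(n+2)A-D$ vanishes at none of the points $p_i$.
\end{enumerate}
Let $(\mathcal C,\mathcal N)$ be a deformation of $(C,M)$ over $\CC[t]/(t^3)$ to which all sections of $M$ lift. Then modulo $t^2$ there are deformations $f_1$ of $f$ and $D_1$ of $D$ on $\mathcal C$ such that $\mathcal N\simeq f_1^*\cO(n)\otimes\cO(D_1)$.
\end{Lemma}

\begin{proof}
Choose a coordinate $z$ on $\PP^1$ which is finite at the points $f(p_i)$, and identify $H^0(\cO_{\PP^1}(j))$ with the polynomials in $z$ of degree at most $j$. Let $v$ be the canonical section of $\cO(D)$, and let $x_j$ be a section of $\mathcal N$ lifting $vz^j$, for $0\leq j\leq n$. Let $\Gamma\subset\PP^n$ be the rational normal curve.

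\smallskip
\noindent{\bf (Step 1)} Away from $D$, the vector $x=(x_0,\dots,x_n)$ deforms the map $C\to\Gamma\subset\PP^n$ given by $f$. The component of its first order term normal to $\Gamma$ is a section of $f^*N_\Gamma$ over $C-D$. In local trivializations of $\mathcal C$ and $\mathcal N$ near $p_i$, write
$$x_j\equiv vz^j+ta_j\pmod{t^2}.$$
The normal component is represented by $(a_j/v)_j$, so it has at most simple poles along $D$.

Now $N_\Gamma\simeq\cO_{\PP^1}(n+2)^{\oplus(n-1)}$, and so $(i)$ gives $H^0(C,f^*N_\Gamma(D))=H^0(\Gamma,N_\Gamma)$. Every section of $N_\Gamma$ comes from an infinitesimal projective transformation. After replacing $x$ by $(1+tT)x$ for a suitable constant matrix $T$, we may therefore assume that
\begin{equation}\label{quadrics}
Q(x)\equiv 0\pmod{t^2}\quad\mbox{for every quadric $Q$ containing $\Gamma$.}
\end{equation}

Near $p_i$ put $\varepsilon=a_1-za_0$. The relations $x_0x_{j+1}\equiv x_1x_j \pmod{t^2}$ give $a_{j+1}=za_j+z^j\varepsilon$, whence
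\begin{equation}\label{aj}
a_j=z^ja_0+jz^{j-1}\varepsilon .
\end{equation}

\smallskip
\noindent{\bf (Step 2)} We show that $\varepsilon(p_i)=0$ for all $i$. Let $P=\sum P_jz^j$ be a polynomial of degree at most $n-2$ which is nonzero at each $z(p_i)$. Put
$$X_s=\sum_jP_jx_{j+s}\qquad(s=0,1,2).$$
The quadric $X_1^2-X_0X_2$ contains $\Gamma$. By \eqref{quadrics},
$$X_1^2-X_0X_2=t^2q\quad\mbox{for some }q\in H^0(C,2M).$$

At $p_i$ we have $v=0$. Setting $\alpha=Pa_0+P'\varepsilon$ and $\gamma=P\varepsilon$, we obtain from \eqref{aj} the values
$$(X_0,X_1,X_2)\equiv t\,(\alpha,\ z\alpha+\gamma,\ z^2\alpha+2z\gamma)\pmod{t^2}$$
at this point. Hence
\begin{equation}\label{square}
q(p_i)=P(z(p_i))^2\,\varepsilon(p_i)^2 .
\end{equation}

Away from $D$, the vector $x$ takes values modulo $t^2$ in the smooth part of the affine cone over $\Gamma$, because the ideal of $\Gamma$ is generated by quadrics. So locally $x=\tilde x+t^2y$, where $\tilde x$ takes values in that cone modulo $t^3$. It follows that $q$ is locally a linear combination of the reductions of $X_0,X_1,X_2$ modulo $t$. These are divisible by $P$, viewed as a section of $(n-2)A$. Since $P$ has no zero on $D$, we conclude that
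$$qw/P\in H^0(C,K_C+D).$$

By \eqref{square} and $(ii)$, the residue theorem for this differential reads
$$\sum_{i=1}^\delta c_i\,P(z(p_i))\,\varepsilon(p_i)^2=0,$$
where the $c_i$ are nonzero constants independent of $P$. This identity is linear in $P$, so it holds for all polynomials of degree at most $n-2$. The numbers $z(p_i)$ are distinct and $\delta\leq n-1$, so interpolation gives $\varepsilon(p_i)=0$.

\smallskip
\noindent{\bf (Step 3)} By Step 2 the function $\varepsilon/v$ is regular at $p_i$, and \eqref{aj} becomes
$$x_j\equiv x_0\,(z+t\varepsilon/v)^j\pmod{t^2}.$$
Thus, modulo $t^2$, the map to $\Gamma\simeq\PP^1$ defined by $x$ extends across $D$ to a deformation $f_1$ of $f$. The common zero scheme of the $x_j$ is a relative divisor $D_1$, given near $p_i$ by $x_0=0$. These satisfy the assertion.
\end{proof}

We now decide when an oversized $k$-gonal family exists in $\PP^r$.

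\begin{Theorem}\label{main}
Let $k\geq 4$, $g\geq 2k-1$ and $r\geq 3$.
\begin{enumerate}
\item Assume that $r\geq 6$ and $k\leq\kappa_r(g-2)+3$. Put
$$h=\Big\lfloor\frac{g-(r-2)(k-3)}{3}\Big\rfloor,\qquad d=g+r-h.$$
Then there is a $k$-gonal family $Z\subset\cH_{d,g,r}$ of linearly normal curves with
\begin{equation}\label{lower}
\dim Z-\chi(d,g,r)\geq 2+\frac{r^2-r-8}{3}\big(\kappa_r(g-2)+3-k\big).
\end{equation}
\item If $\cH_{d,g,r}$ contains an oversized $k$-gonal family for some $d$, then
$$r\geq 6,\qquad k<\kappa_rg+\frac r2+1,\qquad g\geq 4k-3 .$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $x=(r-2)(h-k+3)-(g-2k+2)$. From $3h\geq g-(r-2)(k-3)-2$ we get
$$3x\geq (r-5)(g-2)-(r^2-r-8)(k-3)+6 .$$
So $x$ is at least the right hand side of \eqref{lower}. In particular $x>0$, and hence $h>k-3$.

Let $\vec e$ consist of two blocks. The first has three nonnegative entries with sum $r-2$. The second has $k-3$ negative entries $e_i$ with $\sum(-e_i-1)=h$. Within each block we choose the entries to differ by at most one. Then $h^0(\vec e\,)=r+1$ and $h^1(\vec e\,)=h$, so $\vec e$ has degree $d$. Only pairs from different blocks contribute to $u(\vec e\,)$, so
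$$u(\vec e\,)=(r-2)(k-3)+3h\leq g .$$
Thus $\vec e$ is admissible and $x_r(\vec e\,)=x$. Lemma \ref{count}(1) gives the result.

\smallskip
(2) By Lemma \ref{count}(2) there is an admissible $\vec e$ with $x_r(\vec e\,)\geq 1$. Let $m\geq 3$ be the number of its nonnegative entries, and put
$$j=k-m,\qquad \ell=r+1-m,\qquad h=h^1(\vec e\,).$$
By \eqref{excess} we have $h>0$, and so $j\geq 1$. The nonnegative entries have sum $h^0(\vec e\,)-m\geq\max\{\ell,0\}$. Summing over the pairs formed by a nonnegative and a negative entry, we find
$$u(\vec e\,)\geq mh+j\max\{\ell,0\}.$$
Hence $\ell h\geq (r+1)h-u(\vec e\,)>0$, so $\ell\geq 1$. The conditions $u(\vec e\,)\leq g$ and $x_r(\vec e\,)\geq 1$ now yield
\begin{align}
mh+\ell j&\leq g,\label{first}\\
\ell(h-j)&\geq g-2k+3.\label{sec}
\end{align}
The right hand side of \eqref{sec} is positive, so $h\geq j+1\geq 2$.

Eliminating $g$ from \eqref{first} and \eqref{sec}, with $k=m+j$, gives
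\begin{equation}\label{third}
(\ell-m)h\geq 2(\ell-1)j-2m+3 .
\end{equation}
The right hand side is at least $2(\ell-m)+1$. If $\ell\leq m$, the left hand side is at most $2(\ell-m)$, which is impossible. Therefore $\ell\geq m+1$, that is, $r\geq 2m\geq 6$.

The inequality \eqref{third} can be rewritten as
$$(\ell-m)(h-2j)\geq 2(m-1)(j-1)+1,$$
whence $h\geq 2j+1$. Since $mj\geq k-1$, it follows from \eqref{first} that
$$g\geq m(2j+1)+(m+1)j=3mj+k\geq 4k-3 .$$

Finally we eliminate $h$ from \eqref{first} and \eqref{sec}. With
$$B=\ell(r+1)-2m=(r+1)^2-m(r+3),$$
the result is
$$Bj\leq(r+1-2m)g+m(2m-3).$$
As $\ell\geq m+1$, we have $B\geq (m+1)(2m+1)-2m>m(2m-3)$. Therefore
$$j<\frac{r+1-2m}{(r+1)^2-m(r+3)}\,g+1 .$$
For $3\leq m\leq r/2$ the denominator is positive, and the derivative of the fraction with respect to $m$ has the sign of $1-r^2<0$. So the fraction is at most its value at $m=3$, which is $\kappa_r$. We conclude that $k=j+m<\kappa_rg+r/2+1$.
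\end{proof}

For splitting types with a single negative entry, Lemma \ref{obstruction} determines the component itself.

\begin{Theorem}\label{second}
Let $k\geq 4$, $n\geq 2$ and $0\leq\delta\leq n-1$. Assume that
$$N:=g-(n+2)(k-1)-\delta\geq 1,$$
and put $r=N+2k-3$ and $d=2g-2-nk-\delta$. Consider general $k$-gonal curves embedded by $|K_C-nA-D|$, where $D$ is a general effective divisor of degree $\delta$. They form a dense subset of a component $Z$ of $\cH_{d,g,r}$, and
$$\dim Z=\chi(d,g,r)+(n-1)N-\delta .$$
If $\delta\geq 1$, then $Z$ is generically non-reduced.
\end{Theorem}

\begin{proof}
Put $M=nA+D$ and $L=K_C-M$. By Theorem \ref{hbn}(3) and Riemann-Roch, $h^0(K_C-jA)=g-j(k-1)>\delta$ for $0\leq j\leq n+2$. The general divisor $D$ imposes independent conditions on these spaces, so for $0\leq j\leq n+2$
\begin{equation}\label{dims}
h^0(K_C-jA-D)=g-j(k-1)-\delta,\qquad h^0(jA+D)=j+1 .
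\end{equation}
In particular $h^0(L)=r+1$, $h^0(M)=n+1$ and $h^0(L-2A)=N$.

By \eqref{dims}, the bundle $f_*M$ has one summand $\cO(n)$ and its other summands have degree at most $-3$. Since $f_*L\simeq(f_*M)^\vee\otimes\cO(-2)$, the type $\vec e$ of $L$ has one entry $-n-2$ and $k-1$ positive entries. Conversely, every line bundle of type $\vec e$ equals $K_C-nA-D'$ for an effective divisor $D'$ of degree $\delta$. Hence $\Sigma_{\vec e}$ is irreducible of dimension $\delta$, and $L$ is a general member of it. Theorem \ref{hbn} shows that $u(\vec e\,)=g-\delta$ and that $L$ is very ample.

Our curves therefore form an irreducible $k$-gonal family. By the count in Lemma \ref{count}, its dimension exceeds $\chi(d,g,r)$ by
$$x_r(\vec e\,)=(r+1)(n+1)-(g-\delta)-(g-2k+2)=(n-1)N-\delta .$$

Next we check the hypotheses of Lemma \ref{obstruction}. Condition $(i)$ is part of \eqref{dims}. The space $H^0(K_C-(n+2)A-D+p_i)$ has dimension $N+1\geq 2$ and does not depend on $p_i$. The general point $p_i$ is not a ramification point of this linear series, so some section has a simple zero there. Hence a general element of $H^0(K_C-(n+2)A-D)$ satisfies $(ii)$.

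Let $W$ be the germ defined in Section 2. Let $T'$ be the space of its tangent vectors which come from first order deformations of $(C,f,D)$. Those deformations form a vector space of dimension $(2g+2k-2)+\delta$, and the three-dimensional subspace induced by automorphisms of $\PP^1$ maps to zero. So $\dim T'\leq 2g+2k-5+\delta$. Lemmas \ref{obstruction} and \ref{cone} give
$$\dim_{[C]}\cH_{d,g,r}\leq 2g+2k-5+\delta+(r+1)^2-1 .$$
The right hand side is the dimension of our family, so its closure $Z$ is a component.

Let $u_0,u_1$ be a basis of $H^0(A)$. Multiplication by $(u_0\boxtimes u_1-u_1\boxtimes u_0)^2$ on $C\times C$ defines an injection
$$H^0(M-2A)\otimes H^0(L-2A)\longrightarrow\ker\mu_1 .$$
Thus $\dim\ker\mu_1\geq(n-1)N$. Since
$$\chi(d,g,r)=4g-3-(r+1)(n+1)+(r+1)^2-1,$$
Theorem \ref{tangent} shows that the tangent space of $\cH_{d,g,r}$ at a general point of $Z$ has dimension at least
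$$\chi(d,g,r)+(n-1)N=\dim Z+\delta .$$
This proves the last assertion.
\end{proof}

The corollaries below apply these theorems to the codimension of the image of a component in $\cM_g$.

\begin{Corollary}\label{cor1}
Let $r\geq 6$ and $\beta_r=1-2\kappa_r$.
\begin{enumerate}
\item For every $g\geq 2+1/\kappa_r$, some $\cH_{d,g,r}$ has an oversized component whose image in $\cM_g$ has codimension less than $\beta_rg$.
\item For every $\beta$ with $\beta_r<\beta<1$ there is a $c>0$ with the following property. For all large $g$, some $\cH_{d,g,r}$ has a component of dimension at least $\chi(d,g,r)+cg$ whose image has codimension at most $\beta g$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $Z$ be a family given by Theorem \ref{main}(1). A component containing $Z$ has dimension at least $\dim Z$, and its image has codimension at most $g-2k+2$.

(1) We have $\kappa_r\leq 1/16$, since $(r-8)(r-9)\geq 0$. Thus $g\geq 18$, and $k=\lfloor\kappa_r(g-2)\rfloor+3$ satisfies $k\geq 4$ and $g\geq 2k-1$. For this $k$,
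$$g-2k+2<g-2\kappa_r(g-2)-2<\beta_rg .$$

(2) Take $k=\lceil(1-\beta)g/2\rceil+1$, so that $g-2k+2\leq\beta g$. As $(1-\beta)/2<\kappa_r$, the right hand side of \eqref{lower} grows linearly with $g$.
\end{proof}

\begin{Corollary}\label{cor2}
Let $k\geq 4$ and $g\geq 2k-1$. Then $\cM^1_{g,k}$ is the closure of the image of an oversized component of some $\cH_{d,g,r}$ if and only if $g\geq 4k-3$.
\end{Corollary}

\begin{proof}
Necessity is contained in Theorem \ref{main}(2). For sufficiency, apply Theorem \ref{second} with $n=2$ and $\delta=0$, so that $N=g-4k+4\geq 1$ (compare \cite{Ke}).
\end{proof}

\begin{Corollary}\label{cor3}
Let $k\geq 4$.
\begin{enumerate}
\item If $r\geq 2k-2$ and $g\geq r+k^2-k+2$, then some $\cH_{d,g,r}$ has a generically non-reduced component whose image is dense in $\cM^1_{g,k}$.
\item If $g=4k-2$, then $\cH_{6k-7,g,2k-2}$ has a generically non-reduced component of the expected dimension whose image has codimension $g/2+1$.
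\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Put $N=r-2k+3\geq 1$ and write $g-N=(n+2)(k-1)+\delta$ with $1\leq\delta\leq k-1$. The hypothesis on $g$ means that $g-N\geq(k+2)(k-1)+1$. Hence $n\geq k>\delta$, and Theorem \ref{second} applies.

(2) Apply Theorem \ref{second} with $n=2$ and $\delta=N=1$.
\end{proof}

\begin{Remark}\label{rmk}
By Theorem \ref{main}(2), the image of an oversized $k$-gonal family has codimension $g-2k+2\geq(g+1)/2$. Corollary \ref{cor2} shows that equality occurs for $g=4k-3$. If the general member of such a family has index of speciality $h$, then \eqref{excess} gives $(r+1)h>g/2$. So bounded speciality forces $r$ to grow linearly with $g$, and in a fixed $\PP^r$ the speciality must grow linearly instead.

We do not know in general whether the families of Theorem \ref{main}(1) are dense in components. Corollary \ref{cor1} holds in either case.
\end{Remark}

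We close with the values of the constants and one explicit family.

\begin{Example}
Table \ref{table} lists the constants of Corollary \ref{cor1} for small $r$. The least value of $\beta_r$ is $7/8$, attained for $r=8$ and $r=9$.

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
\hline
$r$ & $\kappa_r$ & $\beta_r$ & range of $g$\\
\hline
$6$ & $1/22$ & $10/11$ & $g\geq 24$\\
$7$ & $1/17$ & $15/17$ & $g\geq 19$\\
$8$ & $1/16$ & $7/8$ & $g\geq 18$\\
$9$ & $1/16$ & $7/8$ & $g\geq 18$\\
$10$ & $5/82$ & $36/41$ & $g\geq 19$\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{\label{table}}
\end{table}

Take $r=8$, $g=162$ and $k=13$. Theorem \ref{main}(1) gives $h=34$ and $d=136$, with splitting type
$$\vec e=(2,2,2,-4,-4,-4,-4,-4,-4,-5,-5,-5,-5),\qquad u(\vec e\,)=162 .$$
The resulting family of smooth curves in $\PP^8$ has dimension
$$\dim\cM^1_{162,13}+\dim\mathrm{PGL}_9=345+80=425,$$
whereas $\chi(136,162,8)=419$. Its image in $\cM_{162}$ has codimension $138=g-24$.
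\end{Example}

\end{document}
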